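# Resummed Plefka Expansion for Stochastic Dynamics on a Given Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended Plefka expansion of Bravi, Sollich and Opper replaces a network of stochastic differential equations by independent single-site processes with memory and coloured noise. They showed it to be exact for linear dynamics with Gaussian random couplings, in the steady state of an infinite system. We resum the expansion, keeping on-site nonlinearities intact, and prove an error bound for every coupling matrix of bounded operator norm, with no average over couplings. The bound covers single-site path statistics and the full response and covariance matrices. It is computed from the approximate solution itself, with a constant independent of the network size. It holds at any coupling strength on finite time intervals, and uniformly in time under strong damping. We deduce a necessary and sufficient condition on a sequence of networks for the approximation to become exact for all dynamics in the class considered. For orthogonally invariant couplings of any symmetry the total squared error stays bounded as the network grows. This rate is optimal, and it holds even when inputs and initial conditions depend on the couplings.

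## 1. Introduction

Neural circuits, regulatory networks and disordered materials are often modelled by large systems of coupled stochastic differential equations. Mean field methods reduce such a system to one effective equation per degree of freedom. In applications the couplings usually form one particular matrix, and one would like to know how accurate the reduction is for that matrix.

Plefka's expansion [1] is a natural starting point because it needs no ensemble of couplings. It was carried over to dynamics by Biroli [2] and by Roudi and Hertz [3]. Bravi, Sollich and Opper [4] extended it to general continuous variables, with local two-time correlations and responses among the order parameters. They verified that its second order is exact for stationary linear dynamics with Gaussian couplings of any symmetry. They also asked for which other systems it is exact, and how nonlinear self-interactions and correlated noise should be treated.

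Most rigorous results concern random couplings. The dynamical mean field theory of spin glasses [5] was put on a firm footing by Ben Arous and Guionnet [6], and shown to be universal for independent couplings in [7]. Arnese and Hu [8] recently obtained quenched single-site errors of order $N^{-1/2}$ for $N$ sites with i.i.d. couplings. Fan et al. [9] derived the mean field limit for symmetric orthogonally invariant couplings. For a fixed number of iterations of first order algorithms, limits are known for semi-random matrices [10] and for certain delocalized deterministic ones [11]. Finite-size bounds for general deterministic networks [12] assume bounded row sums, a scaling in which memory and coloured noise are absent at leading order. Finally, Clark [13] has used a cavity argument to derive an ansatz of Shen and Hu: a nonlinear network with i.i.d. couplings has the covariance matrix of a suitable linear network.

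Our first aim is an error estimate that needs no randomness, symmetry or limiting structure in the couplings. It applies to any single-site approximation with memory and Gaussian noise, and it singles out a resummed form of the equations of [4]. Our second aim is to identify exactly the networks on which these resummed equations become exact.

The construction draws on several earlier ideas. Its self-consistency condition is a dynamical version of the adaptive TAP condition of Opper and Winther [14], and parallels the one used for correlated electrons [15]. The corresponding static resummation goes back to Parisi and Potters [16]. Subtracting the mean linear response from a nonlinearity is the device behind memory-free message passing [17], and is also central to [13]. The proof uses Stein's method in the forms of [18, 19] and second order Poincaré estimates in the spirit of [20]. The new step is to close these estimates for an arbitrary fixed matrix.

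Section 2 recalls the result of [4] and specifies the model, and section 3 sets up the resummed equations. In section 4 we prove the error bound and the criterion for exactness. Section 5 evaluates them for random and deterministic networks. The appendices contain a priori bounds and the converse half of the criterion.

## 2. Extended Plefka expansion

We consider $N$ real variables obeying

$$
\frac{dx_i}{dt}=-\lambda x_i+f_i(x_i)+\sum_jK_{ij}\,g_j(x_j)+\xi_i(t). \tag{2.1}
$$

The functions $f_i$ and $g_i$ may also depend on time, so $f_i$ can include external inputs and site-dependent decay rates. The noise is Gaussian and may be correlated between sites. The initial condition is deterministic or Gaussian, and independent of the noise. Averages $\langle\cdot\rangle$ are always taken at fixed $K$.

For $f_i=0$, $g_i(x)=x$, $K_{ii}=0$ and independent noises, the second order result of [4] is

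$$
\frac{dx_i}{dt}=-\lambda x_i+\sum_jK_{ij}\langle x_j\rangle+\int_0^t ds\sum_jK_{ij}\,r_j(t,s)\,K_{ji}\,\big(x_i(s)-\langle x_i(s)\rangle\big)+\xi_i+\xi_i'. \tag{2.2}
$$

Here $r_j$ is the local response. The extra Gaussian noise $\xi'_i$ has covariance $\sum_jK_{ij}^2C_j(t,s)$, where $C_j$ is the connected local correlation.

As in [4], we discretize time with a step $\Delta$ in the Itô convention, for $0\le t\le T$ and $0\le\lambda\Delta\le1$. Equation (2.1) becomes

$$
x=b+w+\mathcal I\,[f(x)+Kg(x)],\qquad (\mathcal Ia)(t)=\Delta\sum_{s<t}(1-\lambda\Delta)^{(t-s)/\Delta-1}a(s). \tag{2.3}
$$

The deterministic path $b$ and the centred Gaussian path $w$ collect the initial condition and the integrated noise. We assume that $f_i,g_i$ are $C^3$ in $x$ and that, for some $L\ge1$,

$$
\|K\|\le L,\qquad \|\mathrm{Cov}\,w(t)\|\le L,\qquad |f_i^{(n)}|,\ |g_i^{(n)}|\le L\quad(n=1,2,3), \tag{2.4}
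$$

where $\|\cdot\|$ is the operator norm.

None of our constants will depend on $\Delta$. For fixed $N$ and coefficients that are Lipschitz in time, the scheme converges in mean square as $\Delta\to0$ [21]. Our estimates for means and covariances at given times therefore hold for (2.1), up to a term that vanishes with $\Delta$.

Below, products of two-time kernels include a sum over the intermediate time. The matrix $K$ stands for $K\delta_{ts}$, and single-site quantities are regarded as diagonal matrices.

## 3. Resummed expansion

### 3.1. Structure of the single-site problem

A *closure* assigns to each site a memory kernel $\Gamma_i(t,s)$, $s\le t$, and a covariance $B_i(t,s)$. Let $\chi_i$ be centred Gaussian paths with covariances $B_i$, independent of each other and of $w$. For any input path $a$, define $X_i[a]$ by

$$
X_i=b_i+a+\mathcal I\big[f_i(X_i)+(Km)_i+\Gamma_i\,(g_i(X_i)-m_i)\big],\qquad m_i(t)=\big\langle g_i(X_i[\chi_i](t))\big\rangle. \tag{3.1}
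$$

By causality this determines $X_i$ and $m$ step by step. The effective process at site $i$ is $X_i[\chi_i]$, with $\chi_i$ representing all of its noise in integrated form.

An *observable* is a family $F=(F_i)$ of functions of a single path. With $\partial_s=\partial/\partial a(s)$, we measure its size by

$$
\|F\|_\infty=\sup_{i,a}|F_i(a)|,\qquad [F]_k=\sum_{n=1}^k\ \sum_{s_1,\dots,s_n}\|\partial_{s_1}\cdots\partial_{s_n}F\|_\infty .
$$

For a function of finitely many times with bounded derivatives, $[F]_k$ is independent of $\Delta$. We split each observable into its mean, its mean linear response and a *residual*:

$$
F_i(X_i[a])=\bar F_i+\sum_sR^F_i(s)\,a(s)+\Phi^F_i(a). \tag{3.2}
$$

Here $\bar F_i=\langle F_i(X_i[\chi_i])\rangle$ and $R_i^F(s)=\langle\partial F_i(X_i[\chi_i])/\partial\chi_i(s)\rangle$. Every residual therefore obeys

$$
\langle\Phi_i^F(\chi_i)\rangle=0,\qquad\langle\partial_s\Phi_i^F(\chi_i)\rangle=0. \tag{3.3}
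$$

For the output $g_i(x_i(t))$ we denote the three parts by $m_i(t)$, $R_i(t,s)$ and $\Phi_{i,t}$.

### 3.2. Exact equation for the cavity fields

In the interacting system, define the cavity fields

$$
u=w+\mathcal I\,(K-\Gamma)\,(g(x)-m).
$$

Comparing (2.3) with (3.1) shows that $x_i=X_i[u_i]$ for every realization of $w$. Hence $g(x)-m=Ru+\Phi(u)$. To solve for the linear part we introduce the dressed couplings $V$ and two related kernels:

$$
V=(K-\Gamma)+(K-\Gamma)R\,\mathcal I\,V,\qquad W=\mathcal IV,\qquad G=1+WR. \tag{3.4}
$$

The original dynamics is then equivalent to

$$
u=Gw+W\Phi(u). \tag{3.5}
$$

The approximation consists in evaluating all residuals on the independent paths $\chi_i$:

$$
\hat u=Gw+W\Phi(\chi),\qquad \hat F=\bar F+R^F\hat u+\Phi^F(\chi),\qquad Q(t,s)=\mathrm{Cov}(\hat u(t),\hat u(s)). \tag{3.6}
$$

This is a linear network driven by $w$ and by independent single-site noises. Its covariances and its response $R^FG$ require only single-site averages and matrix algebra.

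### 3.3. Self-consistency: adaptive TAP equations

A cavity field should not respond to its own site, and it should have the covariance assumed for it. The *resummed closure* is thus defined by

$$
V_{ii}=0,\qquad B_i=Q_{ii}. \tag{3.7}
$$

By (3.4) and induction on time, the first condition is equivalent to

$$
\Gamma_i=K_{ii}+\sum_jK_{ij}\,R_j\,\mathcal I\,V_{ji}. \tag{3.8}
$$

These equations have a unique solution, given by an explicit recursion. Suppose all quantities are known before time $t$. Then (3.6) gives $B_i$ up to time $t$, and this is automatically a valid covariance. Next, (3.1) and (3.2) give $m(t)$, $R(t,\cdot)$ and $\Phi_t$. Finally (3.8) gives $\Gamma(t,\cdot)$, and (3.4) gives $V(t,\cdot)$.

### 3.4. Second order and linear case

Take $K_{ii}=0$ and independent noises. Gaussian integration by parts and (3.3) show that the covariance of the output $g_j$ is $C_j=R_jB_jR_j^{\rm T}+\mathrm{Cov}\,\Phi_j(\chi_j)$. Expanding (3.7) in powers of $K$ then gives

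$$
\Gamma_i=\sum_jK_{ij}\,R_j\mathcal I\,K_{ji}+O(K^3),\qquad B_i=\mathrm{Cov}\,w_i+\mathcal I\Big(\sum_jK_{ij}^2C_j\Big)\mathcal I^{\rm T}+O(K^3).
$$

Since $R_j\mathcal I$ is the response to a field added to the drift, this reproduces (2.2). The higher terms of (3.8) describe feedback along longer closed paths.

If $f$ and $g$ are linear, then $\Phi=0$ and $u=\hat u$ is Gaussian. By (3.7), $u_i$ has the same law as $\chi_i$. The resummed closure then gives the exact single-site path laws for every $K$, every $N$ and every noise covariance.

## 4. Exactness for a given network

### 4.1. Motivation and setup

The replacement of (3.5) by (3.6) should be accurate when no site dominates the cavity field of another and different cavity fields are weakly correlated. We now show that these two conditions suffice.

For a matrix or vector $M$, possibly random, let $\|M\|_p=\langle\sum_{ij}|M_{ij}|^p\rangle^{1/p}$ and $\delta M=M-\langle M\rangle$. We write $\mathrm{diag}\,M$ and $\mathrm{off}\,M$ for the diagonal and off-diagonal parts, and $\circ$ for the entrywise product. The error of a closure is

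$$
\begin{aligned}
\mathrm{Err}=\sup_{[F]_3,[H]_3\le1}\Big\{&\|\langle F(x)\rangle-\bar F\|_2+\sum_s\Big\|\Big\langle\frac{\partial F(x)}{\partial w(s)}\Big\rangle-(R^FG)(s)\Big\|_2\\
&+\|\mathrm{Cov}(F(x),H(x))-\mathrm{Cov}(\hat F,\hat H)\|_2\Big\}.
\end{aligned} \tag{4.1}
$$

The first term compares single-site path statistics, and the other two compare full $N\times N$ matrices. The norms are unnormalized, so exactness in the thermodynamic limit means $\mathrm{Err}=o(\sqrt N)$.

With $\|M\|_\star^2=\sum_i\max_jM_{ij}^2$, define

$$
\varepsilon=\max_t\sum_s\|V(t,s)\|_\star+\max_{t,s}\|Q(t,s)-B(t,s)\|_\star. \tag{4.2}
$$

This number is computed from the closure alone. Its diagonal entries measure violations of (3.7), such as those left by truncating at second order. For the resummed closure only off-diagonal entries contribute.

**Theorem 1.** *Assume (2.4). For any closure with $\sum_s\|\Gamma(t,s)\|\le L'$ and $\|B(t,t)\|\le L'$ for all $t$,*

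$$
\mathrm{Err}\le C\varepsilon, \tag{4.3}
$$

*where $C$ depends only on $L$, $L'$ and $T$. If $\lambda$ exceeds a threshold depending only on $L$ and $L'$, then $C$ is independent of $T$. For the resummed closure the hypotheses on $\Gamma$ and $B$ hold automatically, and $L'$ can be omitted from both statements.*

From now on $C$ denotes constants of this kind. They are controlled by a single form of Gronwall's inequality. If $e\ge0$ is nondecreasing, then so is $\mathcal Ie$, and for a constant $a$,

$$
e\le a+C\,\mathcal Ie\quad\Longrightarrow\quad e\le a\exp(CT),\quad\text{and } e\le2a\ \text{ if }\lambda\ge2C. \tag{4.4}
$$

This follows because the entries of $\mathcal I$ are at most $\Delta$ and its row sums are at most $\min(T,1/\lambda)$. We use (4.4) finitely many times, so one proof covers both regimes.

We also need four inequalities for deterministic matrices:

$$
\begin{gathered}
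\|M\circ M'\|_2\le\|M\|_\star\|M'\|,\qquad\|M\circ M'\|_2\le\|M\|_4\|M'\|_4,\\
\|M\|_4^2\le\|M\|\,\|M\|_\star\le\|M\|\,\|M\|_2,\qquad\|M\circ M\|\le\|M\|^2.
\end{gathered} \tag{4.5}
$$

The second is Cauchy–Schwarz and also holds for random matrices. The others follow because rows and columns have length at most the operator norm, with Schur's test for the last.

### 4.2. Fluctuations of the propagators

Write $w$ as a linear function of a finite-dimensional standard Gaussian vector $\omega$. Let $\nabla$ be the gradient in $\omega$, and $\nabla u(t)$ the matrix with rows $\nabla u_i(t)$. Define the random kernels

$$
A(t,s)=\mathrm{diag}\big(\partial_s\Phi_{i,t}(u_i)\big),\qquad P=W+WAP.
$$

Differentiating (3.5) and the equation for $P$ gives

$$
\nabla u=(1+PA)\,G\,\nabla w, \tag{4.6}
$$

$$
\nabla^2u_i(s)=\sum_l\sum_{r,r_1,r_2}P_{il}(s,r)\,\Phi_l''\;\nabla u_l(r_1)\otimes\nabla u_l(r_2), \tag{4.7}
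$$

$$
\nabla P_{ij}(s,s')=\sum_l\sum_{r,r_1,r_2}P_{il}(s,r)\,\Phi_l''\,P_{lj}(r_1,s')\,\nabla u_l(r_2). \tag{4.8}
$$

Here $\Phi_l''=\partial_{r_1}\partial_{r_2}\Phi_{l,r}(u_l)$. Its modulus is at most $\phi=\|\partial_{r_1}\partial_{r_2}\Phi_r\|_\infty$, which vanishes unless $r_1,r_2\le r$.

Let $\pi(t,s)=\|W(t,s)\|+\sup_\omega\|P(t,s)\|$. Appendix A shows that, for $[F]_3\le1$ and every nondecreasing $e\ge0$,

$$
\begin{gathered}
[\Phi_t]_3+[\Phi^F]_3+\sum_s\big(\|R^F(s)\|+\|G(t,s)\|\big)+\|\nabla u(t)\|+\|Q(t,t')\|\le C,\\
\sum_s\pi(t,s)\,e(s)\le C\,(\mathcal Ie)(t).
\end{gathered} \tag{4.9}
$$

In particular $\sum_{r_1,r_2}\phi\le C$ and $\sum_s\pi(t,s)\le C$.

An *overlap* is a matrix

$$
\gamma(s,s')=\nabla u(s)\big|_{\omega^1}\,\big(\nabla u(s')\big|_{\omega^2}\big)^{\rm T},
$$

where $\omega^1,\omega^2$ are jointly Gaussian and each is standard. Every overlap obeys $\|\gamma\|\le C$, and its transpose is again an overlap. We will prove the stronger bound $\mathrm{Err}\le C\varepsilon_0$, where

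$$
\begin{aligned}
\varepsilon_0={}&\max_t\Big[\sum_s\sup_\gamma\|W(t,s)\circ\langle\gamma\rangle\|_2+\Big(\sum_s\|W(t,s)\|_4\Big)^2\Big]\\
&+\max_{t,s}\Big[\|\mathrm{diag}\,Q(t,s)-B(t,s)\|_2+\|\mathrm{off}\,Q(t,s)\|_4^2\Big].
\end{aligned} \tag{4.10}
$$

By (4.5), (4.9) and Cauchy–Schwarz in $s$, we have $\varepsilon_0\le C\varepsilon$. The quantity to be propagated in time is

$$
e(t)=\varepsilon_0+\max_{s,s'\le t}\Big[\|\langle u(s)\rangle\|_2+\sum_r\|\langle P(s,r)\rangle-W(s,r)\|_2+\|\mathrm{Cov}(u(s),u(s'))-Q(s,s')\|_2\Big]. \tag{4.11}
$$

Until section 4.5 we fix $t$, restrict all times to be at most $t$, and write $e=e(t)$.

Our tool is the Gaussian Poincaré inequality $\langle|\delta h|^p\rangle\le C\langle|\nabla h|^p\rangle$ for $p=2,4$. It also applies to functions of the pair $(\omega^1,\omega^2)$, whose covariance has norm at most 2. Set

$$
(M\diamond M')_{ij}=\Big(\sum_lM_{il}^2\,M_{lj}'^2\Big)^{1/2}.
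$$

Since $|\sum_lc_l\nabla u_l|\le C(\sum_lc_l^2)^{1/2}$, equations (4.7) and (4.8) imply

$$
|\nabla P_{ij}(s,s')|\le C\sum_{r,r_1,r_2}\phi\,\big(P(s,r)\diamond P(r_1,s')\big)_{ij}, \tag{4.12}
$$

$$
|\nabla_{\omega^1}\gamma_{ij}(s,s')|\le C\sum_{r,r_1,r_2}\phi\,\big(P(s,r)|_{\omega^1}\diamond\gamma(r_1,s')\big)_{ij}. \tag{4.13}
$$

The gradient in $\omega^2$ is covered by transposition. The squared entries of $M\diamond M'$ form the matrix product $(M\circ M)(M'\circ M')$. The last inequality in (4.5) therefore gives

$$
\|M\diamond M'\|_4\le\min\big(\|M\|\,\|M'\|_4,\ \|M\|_4\|M'\|\big),\qquad
\|M''\circ(M\diamond M')\|_2\le\|M''\|\,\|M\|_4\|M'\|_4. \tag{4.14}
$$

For the second bound, note that the square of its left side is the Frobenius product of $M\circ M$ with $(M''\circ M'')(M'\circ M')^{\rm T}$.

*Fourth moments.* Let $q(s)=\max_{s'\le s}\sum_r\|P(s',r)\|_4$. Poincaré's inequality with (4.12) and (4.14) yields

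$$
\sum_{s'}\|\delta P(s,s')\|_4\le C\sum_r\pi(s,r)\,q(r)\le C\,(\mathcal Iq)(s).
$$

For the mean, (4.5) gives $\|\langle P\rangle-W\|_4\le(\pi\,\|\langle P\rangle-W\|_2)^{1/2}$. Hence $\sum_{s'}\|\langle P(s,s')\rangle\|_4\le C\sqrt e$, and (4.4) bounds $q$. Equations (4.13) and (4.14) similarly give $\|\delta\gamma\|_4\le Cq(t)$. Thus

$$
q(t)^2+\|\delta\gamma\|_4^2\le Ce. \tag{4.15}
$$

*Entrywise products.* With $P$ evaluated at either $\omega^1$ or $\omega^2$, decompose

$$
P\circ\gamma=\langle P\rangle\circ\langle\gamma\rangle+\delta P\circ\langle\gamma\rangle+P\circ\delta\gamma.
$$

The first term has norm at most $\|W\circ\langle\gamma\rangle\|_2+C\|\langle P\rangle-W\|_2$. For the second, Poincaré's inequality for each entry, (4.12) and (4.14) give

$$
\|\delta P(s,s')\circ\langle\gamma\rangle\|_2\le C\sum_{r,r_1,r_2}\phi\,\|P(s,r)\|_4\,\|P(r_1,s')\|_4 .
$$

The third has norm at most $\|P\|_4\|\delta\gamma\|_4$. Summing over $s'$ and using (4.15), we obtain

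$$
\sum_{s'}\sup_\gamma\|P(s,s')\circ\gamma\|_2\le Ce. \tag{4.16}
$$

*Diagonal entries.* Because $\|\mathrm{diag}(M\diamond M')\|_2=\|M\circ M'^{\rm T}\|_2$, equations (4.13) and (4.16) imply

$$
\sum_i\big\langle|\nabla_{\omega^1}\gamma_{ii}|^2\big\rangle\le Ce^2,\qquad\|\mathrm{diag}\,\delta\gamma\|_2\le Ce. \tag{4.17}
$$

### 4.3. Integration by parts: means and responses

Define

$$
v_i(s)=\int_0^1d\theta\,\Big\langle\nabla u_i(s)\big|_{\theta\omega+\sqrt{1-\theta^2}\,\omega'}\Big\rangle_{\omega'},\qquad S_{ij}(s,s')=v_i(s)\cdot\nabla u_j(s'),
$$

where $\omega'$ is an independent copy of $\omega$. The Gaussian covariance identity [19, 20] states that

$$
\langle\delta u_i(s)\,h\rangle=\langle v_i(s)\cdot\nabla h\rangle \tag{4.18}
$$

for every $C^1$ function $h(\omega)$ with square integrable gradient. In particular $\langle S\rangle=\mathrm{Cov}\,u$.

The matrix $S$ is an average of overlaps, so $\|S\|\le C$. Jensen's inequality, (4.11) and (4.15)–(4.17) give

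$$
\|\mathrm{diag}\,S-B\|_2+\|\mathrm{off}\,S\|_4^2+\sum_r\max\|P(s,r)\circ S\|_2+\Big(\sum_i\big\langle|(\nabla v_i(s))\,v_i(s')|^2\big\rangle\Big)^{1/2}\le Ce. \tag{4.19}
$$

The maximum is over the time arguments of $S$. For the second term we used $S=Q+(\mathrm{Cov}\,u-Q)+\delta S$ and (4.5). The vector in the last term is an average of vectors $\theta\,\nabla_{\omega^1}\gamma_{ii}$.

Now let $U=(U_i)$ be a family of functions of the field. Call it *centred* if $\langle U_i(\chi_i)\rangle=0$ for all $i$. Following [18], set

$$
\psi_i^s(a)=\int_0^1d\theta\,\big\langle(\partial_sU_i)(\theta a+\sqrt{1-\theta^2}\,\chi_i)\big\rangle .
$$

The function $\psi^s$ and its derivatives are bounded by the corresponding sup norms for $\partial_sU$. Moreover $\langle\psi_i^s(\chi_i)\rangle=\langle\partial_sU_i(\chi_i)\rangle$.

Differentiate $\langle U_i(\theta a+\sqrt{1-\theta^2}\chi_i)\rangle$ in $\theta$, integrate by parts in $\chi_i$, and integrate over $\theta$. For centred $U$ this gives

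$$
U_i(a)=\sum_s\psi_i^s(a)\,a(s)-\sum_{s,s'}B_i(s,s')\,\partial_{s'}\psi_i^s(a).
$$

We put $a=u_i$, multiply by $h$ and apply (4.18). With all site functions evaluated at $u$, the result is

$$
\langle U_i\,h\rangle=\langle\rho_i\,h\rangle+\sum_s\langle\psi_i^s\;v_i(s)\cdot\nabla h\rangle, \tag{4.20}
$$

where

$$
\rho_i=\sum_s\psi_i^s\,\langle u_i(s)\rangle+\sum_{s,s'}\partial_{s'}\psi_i^s\,\big(S_{ii}(s,s')-B_i(s,s')\big),\qquad\|\rho\|_2\le C[U]_2\,e.
$$

Taking $h=1$, after subtracting constants, we find for any family $U$ that

$$
\|\langle U(u)\rangle-\langle U(\chi)\rangle\|_2\le C[U]_2\,e. \tag{4.21}
$$

Next let $U$ be centred and $Y$ bounded, and take $h=P_{ij}(s,s')\,Y_j$. By (4.8),

$$
v_i(s'')\cdot\nabla h=P_{ij}(s,s')\sum_rS_{ij}(s'',r)\,\partial_rY_j+Y_j\sum_l\sum_{r,r_1,r_2}P_{il}(s,r)\,S_{il}(s'',r_2)\,\Phi_l''\,P_{lj}(r_1,s').
$$

Both terms contain the entrywise product $P\circ S$, multiplied by matrices whose operator norms are controlled. Hence (4.20) gives

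$$
\big\|\big(\langle U_i\,P_{ij}(s,s')\,Y_j\rangle\big)_{ij}\big\|_2\le[U]_2\,\big(\|Y\|_\infty+[Y]_1\big)\,\alpha(s,s'),\qquad\sum_{s'}\alpha(s,s')\le Ce. \tag{4.22}
$$

Explicitly,

$$
\alpha(s,s')=C\Big[e\,\pi(s,s')+\max\|P(s,s')\circ S\|_2+\sum_{r,r_1,r_2}\phi\,\max\|P(s,r)\circ S\|_2\,\pi(r_1,s')\Big],
$$

and its sum is bounded by (4.19).

Suppose now that $U$ is a residual, meaning that it obeys (3.3) and $[U]_3\le C$. Put $A^U(s)=\mathrm{diag}(\partial_sU_i)$. Each $\partial_sU$ is centred, so (4.21) and (4.22) yield

$$
\sum_s\Big(\|\langle A^U(s)\rangle\|_2+\|\langle(A^UP)(s)\rangle\|_2+\|\langle(A^UPA)(s)\rangle\|_2\Big)\le Ce. \tag{4.23}
$$

Since $\partial U(u)/\partial w=A^U(1+PA)G$, this and Gaussian integration by parts in $w$ give

$$
\sum_s\|\langle\partial U(u)/\partial w(s)\rangle\|_2+\max_{s\le T}\|\mathrm{Cov}(U(u),w(s))\|_2\le Ce. \tag{4.24}
$$

### 4.4. Integration by parts: correlations

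It remains to show that residuals at different sites are almost uncorrelated. For two residuals $U$ and $Y$ we claim

$$
\|\mathrm{Cov}(U(u),Y(u))-\mathrm{Cov}(U(\chi),Y(\chi))\|_2\le Ce. \tag{4.25}
$$

Equation (4.20) with $h=\delta Y_j$ reads

$$
\mathrm{Cov}(U_i,Y_j)=\langle\rho_i\,\delta Y_j\rangle+\sum_{s,s'}\big\langle\psi_i^s\,S_{ij}(s,s')\,\partial_{s'}Y_j\big\rangle. \tag{4.26}
$$

Poincaré's inequality gives $\|\mathrm{Cov}\,Y(u)\|\le C$. Therefore $\sum_j\langle\rho_i\,\delta Y_j\rangle^2\le C\langle\rho_i^2\rangle$, and the first matrix in (4.26) has norm at most $Ce$.

*Diagonal part of the sum.* By (4.19) we may replace $S_{ii}$ by $B_i$ at a cost $Ce$. What remains is the average of the function $\sum_{s,s'}B_i(s,s')\,\psi_i^s\,\partial_{s'}Y_i$, whose seminorm $[\cdot]_2$ is bounded. By (4.21) its argument $u_i$ may be replaced by $\chi_i$ at the same cost. Gaussian integration by parts identifies the result as $\mathrm{Cov}(U_i(\chi_i),Y_i(\chi_i))$.

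*Off-diagonal part of the sum.* Fix $s$ and $s'$. The family $\psi^s$ is centred by (3.3), so we can apply (4.20) a second time, with $h=S_{ij}(s,s')\,\partial_{s'}Y_j$. Denote the associated quantities by $\check\rho$ and $\check\psi^{s''}$. After summation over $s''$, each bound below carries at most the factor

$$
[\psi^s]_2\,\big(\|\partial_{s'}Y\|_\infty+[\partial_{s'}Y]_2\big),
$$

whose sum over $s,s'$ is at most $[U]_3[Y]_3\le C$. We leave this factor implicit.

The matrix $\langle\check\rho_i\,h\rangle$ has norm at most $Ce$, because the rows of $S$ have bounded length. The remaining terms are averages of $\check\psi_i^{s''}$ times

$$
\begin{aligned}
v_i(s'')\cdot\nabla h={}&S_{ij}(s,s')\sum_rS_{ij}(s'',r)\,\partial_r\partial_{s'}Y_j
+\partial_{s'}Y_j\,\big[(\nabla v_i(s))\,v_i(s'')\big]\cdot\nabla u_j(s')\\
&+\partial_{s'}Y_j\sum_l\sum_{r,r_1,r_2}P_{jl}(s',r)\,\Phi_l''\,S_{il}(s,r_1)\,S_{il}(s'',r_2).
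\end{aligned}
$$

We bound these contributions in turn, using (4.19).

1. For $i\ne j$, the first term has norm at most $C\max\|\mathrm{off}\,S\|_4^2\le Ce$.
2. The second is at most $Ce$, by $\|\nabla u\|\le C$ and the last term of (4.19).
3. In the third, the part with $l\ne i$ consists of $\mathrm{off}\,S\circ\mathrm{off}\,S$ multiplied by $\Phi''P^{\rm T}$. Its norm is at most $C\sum\phi\,\pi(s',r)\,e\le Ce$.
4. In the part with $l=i$, replace both factors $S_{ii}$ by $B_i$, at a cost $Ce$. This leaves $\sum_r\langle\partial_{s'}Y_j\,P_{ji}(s',r)\,Y^r_i\rangle$, where
$$
Y_i^r=\check\psi_i^{s''}\sum_{r_1,r_2}B_i(s,r_1)\,B_i(s'',r_2)\,\partial_{r_1}\partial_{r_2}\Phi_{i,r}.
$$
The family $\partial_{s'}Y$ is centred, and $\|Y^r\|_\infty+[Y^r]_1\le C(\|\check\psi^{s''}\|_\infty+[\check\psi^{s''}]_1)$. So (4.22) bounds this contribution by $Ce$.

This proves (4.25).

### 4.5. Closing the estimate

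We now let $t$ vary. From (3.5), (3.6) and the definition of $P$,

$$
\langle u\rangle=W\langle\Phi(u)\rangle,\qquad\langle P\rangle-W=W\langle AP\rangle,
$$

$$
\mathrm{Cov}\,u-Q=W\,\mathrm{Cov}(\Phi(u),w)\,G^{\rm T}+G\,\mathrm{Cov}(w,\Phi(u))\,W^{\rm T}+W\big[\mathrm{Cov}\,\Phi(u)-\mathrm{Cov}\,\Phi(\chi)\big]W^{\rm T}.
$$

Each residual $\Phi_r$ depends only on times up to $r$. By (4.21) and (4.23)–(4.25), the averages on the right are bounded by $Ce(r)$, or by $C(e(r)+e(r'))$ for a pair of residuals. Every such time $r$ is summed against a factor $W$. Equation (4.9) therefore gives

$$
e\le\varepsilon_0+C\,\mathcal Ie,
$$

and (4.4) gives $e\le C\varepsilon_0$.

Finally,

$$
F(x)=\bar F+R^F\big(Gw+W\Phi(u)\big)+\Phi^F(u)
$$

differs from $\hat F$ only in the arguments of the residuals. Equations (4.21), (4.24) and (4.25) thus bound all three terms of (4.1), and

$$
\mathrm{Err}\le C\varepsilon_0\le C\varepsilon. \tag{4.27}
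$$

This completes the proof of Theorem 1.

### 4.6. Criterion in the thermodynamic limit

We next express the error through $K$ alone. A *word* of length $n\ge0$ is a product $D_0KD_1\cdots KD_n$, where the $D_a$ are diagonal matrices with entries $\pm1$. It describes propagation over $n$ links with site-dependent gains. Define

$$
\Lambda(K)=\sup\ (2L)^{-n-n'}\,\|\mathrm{off}(MM'^{\rm T})\|_4, \tag{4.28}
$$

where the supremum is over all $n,n'$ and all words $M,M'$ of these lengths.

**Theorem 2.** *Assume (2.4), and let the $w_i$ be independent. The resummed closure obeys*

$$
\mathrm{Err}\le C\,\Lambda(K)^2, \tag{4.29}
$$

*with $C$ as in Theorem 1. Now fix $L$, $\lambda$ and $T>0$, and take sequences $K_N$ with $\|K_N\|\le L$ and $\Delta_N\to0$. Then $\mathrm{Err}=o(\sqrt N)$, uniformly over all such $f,g,b,w$, if and only if $\Lambda(K_N)^4=o(N)$.*

To prove (4.29), let $\mathcal N(M)$ be the infimum of $\sum_k|c_k|(2L)^{n_k}$ over representations of $M$ as a combination of words, with coefficients $c_k$ and lengths $n_k$. This is a submultiplicative norm on the span of the words, and $\mathcal N(K)\le2L$. For diagonal $D$ we have $\mathcal N(D)\le\|D\|$, because a cube is the convex hull of its vertices. By definition,

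$$
\|\mathrm{off}(MM'^{\rm T})\|_4\le\Lambda\,\mathcal N(M)\,\mathcal N(M').
$$

The kernel estimate (A.1) uses only submultiplicativity, and $\Gamma$, $R$, $A$ are diagonal. So $W$, $G$ and $(1+PA)G$ have bounded row sums in the norm $\mathcal N$, uniformly in $\omega$. The covariances of $w$ and of $\Phi(\chi)$ are diagonal too. Equations (3.6) and (4.6), together with $W_{ii}=0$, then give

$$
\sum_s\|W(t,s)\|_4+\|\mathrm{off}\,Q\|_4+\|\mathrm{off}\langle\gamma\rangle\|_4\le C\Lambda.
$$

Since $\|W\circ\langle\gamma\rangle\|_2\le\|W\|_4\|\mathrm{off}\langle\gamma\rangle\|_4$ and $\mathrm{diag}\,Q=B$, we obtain $\varepsilon_0\le C\Lambda^2$. With (4.27) this proves (4.29), and hence sufficiency. Necessity is proved in Appendix B.

## 5. Quantitative results

### 5.1. Orthogonally invariant couplings

**Theorem 3.** *Let $K=OK_0O^{\rm T}$, where $N\ge3$, $O$ is Haar orthogonal and $K_0$ is any real matrix with $\|K_0\|\le L$. With probability at least $1-\exp(-N)$, $\Lambda(K)$ is bounded by an absolute constant. On this event the resummed closure has $\mathrm{Err}\le C$, simultaneously for all $f,g,b$ and independent $w_i$ obeying (2.4).*

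The root mean square error is thus $O(N^{-1/2})$ per site, and $O(N^{-1})$ per entry of the response and covariance matrices. Inputs, nonlinearities and initial conditions may be chosen after $K$ is known.

For the proof we may take $O\in SO(N)$, since $\Lambda$ is unchanged when $K$ is conjugated by a diagonal sign matrix. We use the following concentration bound [22, Theorem 5.17]. A function on $SO(N)$ that is $\ell$-Lipschitz in the Frobenius norm exceeds its mean by $r$ with probability at most $\exp[-(N-2)r^2/(24\ell^2)]$. In this proof $c$ denotes absolute constants.

A product $MM'^{\rm T}$ of total length $n\ge1$ is a $2nL^n$-Lipschitz function of $O$. Its entry $(i,j)$, for $i\ne j$, changes sign if we reverse row $i$ of $O$ and one further row other than $j$. This entry therefore has mean zero, and by concentration its fourth moment is at most $c(nL^n)^4/N^2$. The mean over $O$ of $\|\mathrm{off}(MM'^{\rm T})\|_4$ is then at most $cnL^n$.

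This norm is itself $2nL^n$-Lipschitz. For large enough $c$, it exceeds $cn^{3/2}L^n$ with probability at most $\exp(-5nN)$. There are at most $(n+1)2^{(n+2)N}\le\exp(3nN)$ products of total length $n$. A union bound over these and over $n$ gives $\Lambda\le c\sup_nn^{3/2}2^{-n}$ with the stated probability. Equation (4.29) completes the proof.

The Gaussian ensemble of [4], with $\overline{K_{ij}^2}=1/N$ and $\overline{K_{ij}K_{ji}}=\eta/N$, is covered for every $\eta\in[-1,1]$. With diagonal entries of variance $(1+\eta)/N$ it is orthogonally invariant, and its norm is bounded outside an exponentially unlikely event. Removing the diagonal amounts to replacing $f_i$ by $f_i-K_{ii}g_i$. This is allowed after enlarging $L$, and the two descriptions give the same effective process because $\Gamma_i$ shifts by $K_{ii}$.

### 5.2. Deterministic networks

Suppose $K$ is invariant under a transitive group of permutations, and the sites are identical with independent noises. By uniqueness, the resummed closure is the same at every site. The argument of section 4.6 then needs only powers of $K$, and gives

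$$
\varepsilon\le C\sqrt N\ \sup_{n,n'}\ (2L)^{-n-n'}\max_{i\ne j}\big|\big(K^n(K^{\rm T})^{n'}\big)_{ij}\big|. \tag{5.1}
$$

For example, let $N$ be an odd prime and let $\Pi_{ij}=N^{-1/2}\big(\tfrac{i-j}{N}\big)$ be the Paley matrix of Legendre symbols. It obeys $\Pi^{\rm T}=\pm\Pi$, $\Pi\Pi^{\rm T}=1-J/N$ and $\Pi J=0$, where $J$ is the all-ones matrix. For $K=\kappa\Pi$, equation (5.1) gives $\mathrm{Err}\le C$ with no randomness in the couplings.

Resummation is necessary here even for linear dynamics. In the symmetric case, as $N\to\infty$ and $\Delta\to0$, the true local response at time lag $\tau$ tends to $\exp(-\lambda\tau)\cosh\kappa\tau$. Equation (2.2) sees only $\sum_jK_{ij}K_{ji}\to\kappa^2$, and so returns the semicircle result $\exp(-\lambda\tau)I_1(2\kappa\tau)/(\kappa\tau)$ found in [4].

Weak, long-ranged couplings do not by themselves ensure exactness. Let $K$ be the normalized Walsh–Hadamard matrix, with entries $\pm N^{-1/2}$. If $D$ carries the signs of a nonconstant row, then $KDK$ is a permutation matrix without fixed points. So $\Lambda^4$ is of order $N$, and by Theorem 2 the closure fails for some dynamics with heterogeneous gains.

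### 5.3. Sharpness

The bound (4.3) is attained up to a constant. Take $\lambda=0$, $f=b=0$ and a prime $d\equiv1\pmod 4$. Let $d$ source sites have $g=\cos$ and time-independent fields $w$ with covariance $1+\Pi$, where $\Pi$ is the $d\times d$ Paley matrix. Let them feed one noiseless readout site, which has $g=0$, through couplings $d^{-1/2}$.

Here $R=0$, $\Gamma=0$ and $V=K$. For $n$ disjoint copies of this network, $\varepsilon\le2\sqrt n$. At the final time $T$, the true variance of each readout exceeds the prediction by

$$
T^2(d-1)\exp(-1)\big(\cosh d^{-1/2}-1\big)\ge\tfrac14T^2\exp(-1).
$$

Hence $\mathrm{Err}$ and $\varepsilon$ are both of order $\sqrt n$. The example also shows why errors must be summed over sites. A few sites can have errors of order one although all entries of $V$ and $Q-B$ tend to zero.

The rate in Theorem 3 is optimal as well. Appendix B shows that the worst-case error is bounded below by a positive constant whenever $\|\mathrm{off}\,K\|_2^2$ is of order $N$.

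## 6. Discussion and Conclusion

We have shown that the accuracy of a single-site description with memory and coloured noise can be certified for one specific network. The result of [4] for linear dynamics with Gaussian couplings is replaced by a finite-size bound for nonlinear, transient dynamics on any matrix of bounded norm. Theorem 1 includes nonlinear self-interactions and correlated noise. For the resummed equations and the dynamics (2.1), Theorem 2 answers the question in [4] of when the method is exact. The covariance part of the bound also gives a rigorous form of the linear equivalence studied in [13], on finite time intervals and with heterogeneous sites and structured couplings.

Several restrictions remain. The drifts must be smooth and globally Lipschitz, which excludes the singular confining potentials treated in [6, 8]. The interactions must have the additive form (2.1), and the noise must not depend on the state. Outside the strongly damped regime the constants grow with $T$, so we make no claim about ageing or chaotic steady states. Necessity in Theorem 2 refers to the full error (4.1), and single-site statistics alone may be accurate on more networks.

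A natural next step is inference with hidden nodes. Conditioning on observations destroys the causality used in section 4.5, so a different stability argument would be needed there.

## Appendix A. A priori bounds

For a causal kernel $E$ define

$$
|E|_\beta=\max_t\sum_s\exp[-\beta(t-s)]\,\sup\|E(t,s)\|,
$$

where the supremum is over any paths on which $E$ depends. This norm is submultiplicative. We first assume $|\Gamma|_0\le L'$.

*Single-site derivatives.* Let $d_n(t)$ be the maximum over $s\le t$ of $\sum_{s_1,\dots,s_n}\|\partial_{s_1}\cdots\partial_{s_n}X(s)\|_\infty$. Differentiating (3.1) gives

$$
d_1\le1+C\,\mathcal Id_1,\qquad d_2\le C\,\mathcal I(d_2+d_1^2),\qquad d_3\le C\,\mathcal I(d_3+d_1d_2+d_1^3).
$$

All three are bounded by (4.4). The chain rule then bounds $[\Phi_t]_3$, $[\Phi^F]_3$, $\sum_s\|R^F(s)\|$, $|R|_0$ and $|A|_0$.

*Kernels.* Applying (4.4) to the running maximum of the row sums shows that

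$$
E=E_0+E_1\mathcal IE,\quad|E_0|_0+|E_1|_0\le C\qquad\Longrightarrow\qquad|E|_0\le C. \tag{A.1}
$$

This applies to $V$, and to the solution of $V'=V+VA\,\mathcal IV'$. Since $W=\mathcal IV$ and $P=\mathcal IV'$, the bounds on $\pi$, $G$ and $\nabla u$ in (4.9) follow.

*Covariances.* Let $\sigma(t)=\max_{i,\,s\le t}B_i(s,s)^{1/2}$. Poincaré's inequality gives $\mathrm{Var}\,\Phi_{i,t}(\chi_i)\le C\sigma(t)^2$. By (3.6) and the independence of the $\chi_i$,

$$
\|Q(t,t)\|^{1/2}\le C+C\,(\mathcal I\sigma)(t).
$$

With Cauchy–Schwarz for unequal times, this completes (4.9) when $B$ is bounded. For the resummed closure $B_i=Q_{ii}$, so (4.4) bounds $\sigma$ as soon as $\Gamma$ is bounded.

*Memory kernel of the resummed closure.* Take $\beta=0$ if $\lambda\ge12L^2$, and $\beta=12L^2$ otherwise. In both cases $|\mathcal I|_\beta\le1/(12L^2)$. Suppose the rows of $\Gamma$ before time $t$ obey $|\Gamma|_\beta\le2L$.

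Up to time $t$, the Jacobian $E=\partial X/\partial a$ solves $E=1+\mathcal I(f'+\Gamma g')E$ and involves only these rows. Hence $|E|_\beta\le1+|E|_\beta/4$, and so $|R|_\beta\le2L$. For the rows of $V$ before time $t$, (3.4) gives $|V|_\beta\le3L+|V|_\beta/2$, and so $|V|_\beta\le6L$. Row $t$ of (3.8) is therefore bounded by

$$
L+\frac{L\cdot2L\cdot6L}{12L^2}=2L.
$$

By induction $|\Gamma|_0\le2L\exp(\beta T)$. This is independent of $T$ when $\lambda\ge12L^2$.

## Appendix B. Necessity of the criterion

Fix $n\ge1$, $0\le k\le n$ and $\theta\in[-1,1]^n$, and let $D_1,\dots,D_n$ be diagonal sign matrices that may depend on $N$. Take $f=b=0$, a standard Gaussian initial condition and no dynamical noise. Use $n$ consecutive time windows of $p=\lfloor T/(n\Delta)\rfloor$ steps, with $g(x)=\theta_aD_ax$ in window $a$. The propagator of this window is

$$
E_a=(1-\lambda\Delta+\Delta\theta_aKD_a)^p.
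$$

Let $t$ and $t'$ be the ends of windows $n$ and $k$, with $t'=0$ if $k=0$. Then

$$
\mathsf C(\theta)=\mathrm{Cov}(x(t),x(t'))=E_n\cdots E_1\,E_1^{\rm T}\cdots E_k^{\rm T}.
$$

Choose $F_i=\frac13\cos x_i(t)$ and $H_i=\frac13\cos x_i(t')$. The effective processes are centred and linear in $\chi$, so $R^F=R^H=0$. The predicted covariance between different sites therefore vanishes. The true one is

$$
\tfrac19\exp\big[-\tfrac12\big(\mathrm{Var}\,x_i(t)+\mathrm{Var}\,x_j(t')\big)\big]\,\big(\cosh\mathsf C_{ij}-1\big).
$$

The variances are bounded, and hence

$$
\mathrm{Err}\ge C^{-1}\|\mathrm{off}\,\mathsf C(\theta)\|_4^2. \tag{B.1}
$$

Suppose $\mathrm{Err}=o(\sqrt N)$ uniformly. Then $N^{-1/4}\,\mathrm{off}\,\mathsf C(\theta)$ tends to zero in $\|\cdot\|_4$ on the real cube. It is a polynomial in $\theta$. It is also bounded uniformly in $N$ on compact subsets of $\mathbb C^n$, because $\|M\|_4\le N^{1/4}\|M\|$.

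Apply to it any sequence of linear functionals of dual norm one. By Montel's theorem and the identity theorem, the resulting scalar functions tend to zero locally uniformly, and so do their derivatives. Choosing functionals that attain the norm of the mixed derivative, we get

$$
\big\|\mathrm{off}\,\partial_{\theta_1}\cdots\partial_{\theta_n}\mathsf C(0)\big\|_4=o(N^{1/4}).
$$

Up to a scalar factor bounded away from zero, this derivative equals

$$
KD_n\cdots KD_{k+1}\;D_1K^{\rm T}\cdots D_kK^{\rm T}
$$

plus $2^k-1$ products $MM'^{\rm T}$ of total length $n$ with fewer than $k$ factors $K^{\rm T}$. Every product with exactly $k$ such factors has the displayed form, apart from outer sign matrices that do not affect its norm.

Induction on $k$ now shows that $\|\mathrm{off}(MM'^{\rm T})\|_4=o(N^{1/4})$ for each total length $n$. This is uniform over the signs, since they were an arbitrary sequence. Products of total length $n$ contribute at most $2^{-n}N^{1/4}$ to (4.28). Therefore $\Lambda=o(N^{1/4})$, which completes the proof of Theorem 2.

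For the lower bound quoted in section 5.3, take $n=1$, $k=0$, $D_1=1$ and small $\Delta$. Then $\mathsf C(\theta)=c_0+c_1\theta K+O(\theta^2)$ in operator norm, with scalars $c_0,c_1$ and $c_1$ bounded below. If $\|\mathrm{off}\,K\|_2^2\ge cN$, a small fixed $\theta$ gives $\|\mathrm{off}\,\mathsf C\|_2^2\ge c'N$. Since $\|M\|_4^2\ge\|M\|_2^2/N$, equation (B.1) bounds $\mathrm{Err}$ below by a positive constant.
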